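\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\meas}{\mathrm{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TL}{\mathbf{F}^{\alpha}_{p,q}}

\title[A short proof of the classification of Triebel-Lizorkin spaces]{A short proof of the classification of anisotropic inhomogeneous Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

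\begin{document}

\begin{abstract}
Van Velthoven and Voigtlaender proved that, outside the Lebesgue range, two expansive matrices generate the same inhomogeneous Triebel-Lizorkin space exactly when their transposes are coarsely equivalent. This note gives a short proof for the full range of parameters. Necessity is obtained by testing on functions whose Fourier transforms are supported in a single ellipsoid. The argument covers the local Hardy spaces without using any Hardy space theory. Sufficiency follows from the inequalities of Nikolskii and Fefferman-Stein.
\end{abstract}

\maketitle

\section{Introduction}

Let $A \in \GL(d,\R)$ be \emph{expansive}, meaning that all its eigenvalues have modulus greater than one, and let $A^*$ be its transpose. Two Schwartz functions $\varphi, \Phi$ form an \emph{$A$-analyzing pair} if
\[
 \supp \widehat{\varphi} \subseteq (-\tfrac12,\tfrac12)^d \setminus \{0\},
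 \qquad
 \supp \widehat{\Phi} \subseteq (-\tfrac12,\tfrac12)^d,
\]
and the Fourier transforms of $\varphi_0 := \Phi$ and $\varphi_i := |\det A|^i \varphi(A^i \,\cdot)$, $i \in \N$, have no common zero. Given $\alpha \in \R$, $0<p<\infty$ and $0<q\le\infty$, the \emph{inhomogeneous Triebel-Lizorkin space} $\TL(A)$ consists of those $f \in \Sw'(\R^d)$ for which
\begin{equation}\label{eq:norm}
 \|f\|_{\TL(A)} := \big\| \big( |\det A|^{\alpha i} \, f * \varphi_i \big)_{i \in \N_0} \big\|_{L^p(\ell^q)}
\end{equation}
is finite. The definition is due to Bownik and Ho. Changing the analyzing pair leaves the space unchanged and gives an equivalent quasi-norm \cite[Section 3.3]{BH}. The space $\mathbf{F}^0_{p,2}(A)$ is $L^p$ if $p>1$, and it is the local Hardy space $h^p(A)$ of \cite{BD} if $p \le 1$; see \cite{Hu} and \cite[Section 3.2]{VV}. Neither identification is used below.

The dependence of such spaces on a general expansive matrix was first determined by Bownik \cite[Chapter 1, Theorem 10.5]{Bo}, for Hardy spaces. Cheshmavar and F\"uhr \cite{CF} treated Besov spaces. They found that the inhomogeneous ones are classified by \emph{coarse equivalence} of the transposes, a notion recalled in Section \ref{sec:quasi}. Homogeneous Triebel-Lizorkin spaces were classified by Koppensteiner, van Velthoven and Voigtlaender \cite{KVV}; see also the survey \cite{BV}. The purpose of this note is to give a short proof of the remaining classification theorem, due to van Velthoven and Voigtlaender \cite[Theorem 1.1]{VV}.

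\begin{theorem}[\cite{VV}]\label{thm:main}
For expansive matrices $A,B \in \GL(d,\R)$, the following are equivalent:
\begin{enumerate}
 \item[(i)] $\TL(A)=\TL(B)$ for at least one triple $(\alpha,p,q) \in \R \times (0,\infty) \times (0,\infty]$ outside the set $\{0\} \times (1,\infty) \times \{2\}$;
 \item[(ii)] $\TL(A)=\TL(B)$ for every triple $(\alpha,p,q) \in \R \times (0,\infty) \times (0,\infty]$;
 \item[(iii)] the transposes $A^*$ and $B^*$ are coarsely equivalent.
\end{enumerate}
\end{theorem}

The proof in \cite{VV}, the only earlier one known to us, rests on two criteria for coarse equivalence from \cite{CF}, a Peetre-type maximal inequality, and several norm estimates for band-limited functions. Its hardest part is the case $\alpha=0$, $q=2$, $p\le 1$. That case passes through the Littlewood-Paley characterization of $h^p(A)$ and the construction of atoms, and for $p=1$ it needs a further compactness argument producing a singular measure.

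None of these tools is needed here. The simplification comes from two observations.
\begin{enumerate}
 \item[1)] If (iii) fails, then, up to interchanging $A$ and $B$, a comparison of volumes gives an ellipsoid that crosses many frequency scales of $A$ and on which one Littlewood-Paley multiplier of $B$ equals $1$. If $\widehat f$ is supported there, then $\|f\|_{\TL(B)}$ is exactly a fixed multiple of $\|f\|_{L^p}$.
 \item[2)] Three choices of such an $f$ then suffice. A small bump forces $\alpha=0$, a sum of small bumps with random signs forces $q=2$, and one bump filling the ellipsoid forces $p>1$.
\end{enumerate}
The third test takes a few lines and replaces the entire Hardy space argument. It uses only Nikolskii's inequality, which also yields sufficiency and completeness. Apart from the basic facts that enter the definitions, the results we quote are the Fefferman-Stein inequality, Khintchine's inequality and textbook functional analysis.

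Several ideas are borrowed. The first two tests and the use of the closed graph theorem come from \cite{KVV,VV}, and Khintchine's inequality was used in this way already in \cite{Vo}. Our sufficiency proof keeps the outline of \cite[Section 4]{VV}. It replaces Peetre's inequality by Nikolskii's inequality applied to the integrand of a convolution, a classical device; see \cite[Section 1.5.1]{Tr} and \cite{Ma}. Partitions of unity with plateaus are also classical, cf.\ \cite[Section 2.3.9]{Tr}. Lemma \ref{lem:crossing} takes the place of the criterion on covers in \cite[Lemma 6.3]{CF}, and the third test is in the spirit of the estimates for Fourier transforms of Hardy space distributions in \cite{BW}. Our contribution is the reduction to one ellipsoid and the use of the third test for the classification.

Sections \ref{sec:expansive} and \ref{sec:spaces} fix the setting. Sufficiency is shown in Section \ref{sec:sufficient} and necessity in Section \ref{sec:necessary}. The routine proof of completeness is given in the appendix.

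\subsection*{Notation}
We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Lebesgue measure is $\meas$, open Euclidean balls are $\Ball(x,r)$, and supports are closed. We use $e_\xi(x) := e^{2\pi \mathrm{i} x\cdot\xi}$ and $\widehat f(\xi) := \int f e_{-\xi} \, dx$. For a sequence of functions, $\|(h_i)_i\|_{L^p(\ell^q)}$ is the $L^p$ quasi-norm of $x \mapsto \|(h_i(x))_i\|_{\ell^q}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constants. These constants may depend on the matrices, the exponents and the analyzing pairs, but never on $f$ or on the integers $i,j,k,l,K$. Throughout, $A$ and $B$ are expansive, and
\[
 a := |\det A| > 1, \qquad b := |\det B| > 1 .
\]

\section{Expansive matrices, quasi-norms and partitions of unity}\label{sec:expansive}

\subsection{Ellipsoids}
By the spectral radius formula, there is $\lambda>1$ with $\|A^{-k}\| \lesssim \lambda^{-k}$ for $k \in \N_0$. By \cite[Chapter 1, Lemma 2.2]{Bo}, there is an open ellipsoid $\Omega$ centered at $0$ with $\overline{\Omega} \subseteq A^*\Omega$. We shrink it by a scalar so that $A^*\Omega \subseteq (-\frac12,\frac12)^d$, and set
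\[
 E_i^A := (A^*)^i \Omega, \qquad i \in \Z.
\]
These sets are convex and symmetric, $\overline{E_i^A} \subseteq E_{i+1}^A$, and $\meas(E_i^A) = a^i \, \meas(\Omega)$. Moreover, there is $c>0$ with $\Ball(0,c\lambda^i) \subseteq E_i^A$ for all $i \in \N_0$.

\subsection{Coarse equivalence}\label{sec:quasi}
A \emph{homogeneous quasi-norm} for $A$ is a measurable function $\rho_A \colon \R^d \to [0,\infty)$ that vanishes only at $0$ and satisfies $\rho_A(Ax) = a \rho_A(x)$ and $\rho_A(x+y) \lesssim \rho_A(x)+\rho_A(y)$. Any two such functions are comparable \cite[Chapter 1, Lemma 2.4]{Bo}. The matrices $A^*$ and $B^*$ are \emph{coarsely equivalent} if
\[
 C^{-1}\rho_{A^*} - R \le \rho_{B^*} \le C \rho_{A^*} + R
\]
for some $C>0$ and $R \ge 0$. This is the same as $1+\rho_{A^*} \asymp 1+\rho_{B^*}$.

For $\rho_{A^*}$ we take the step quasi-norm, which equals $a^i$ on $E_{i+1}^A \setminus E_i^A$; see \cite[Chapter 1, Definition 2.5]{Bo}. Put
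\[
 w_A(\xi) := \min\{ a^i : i \in \N_0, \ \xi \in E_i^A \} = \max\{1, a\rho_{A^*}(\xi)\}.
\]
Then $E_i^A = \{w_A \le a^i\}$ for $i \in \N_0$. With $E_j^B$ and $w_B$ defined in the same way for $B$, we have
\begin{equation}\label{eq:coarse}
 A^* \text{ and } B^* \text{ are coarsely equivalent} \quad \Longleftrightarrow \quad w_A \asymp w_B .
\end{equation}

\subsection{A partition of unity with plateaus}
Choose $\widehat\Phi \in C_c^\infty(E_1^A)$ with values in $[0,1]$ and equal to $1$ near $\overline{E_0^A}$, and define
\[
 \widehat\varphi := \widehat\Phi - \widehat\Phi(A^* \,\cdot).
\]
The subtracted function has compact support in $E_0^A$ and equals $1$ near $\overline{E_{-1}^A}$. Hence $\widehat\varphi$ is nonnegative, is supported in $E_1^A \setminus E_{-1}^A$, and equals $1$ near the compact set $\partial E_0^A$. For $i \in \N$ we have $\widehat{\varphi_i} = \widehat\varphi((A^*)^{-i}\,\cdot)$, so the sum $\widehat{\varphi_0}+\dots+\widehat{\varphi_i}$ telescopes to $\widehat\Phi((A^*)^{-i}\,\cdot)$. Therefore:
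\begin{enumerate}
 \item[(p1)] $\widehat{\varphi_i} \ge 0$ and $\sum_{i \in \N_0} \widehat{\varphi_i} = 1$;
 \item[(p2)] $\supp \widehat{\varphi_i} \subseteq \{ a^i \le w_A \le a^{i+1} \} \subseteq E_{i+1}^A$ for $i \in \N_0$;
 \item[(p3)] there is $\eps>0$ such that $\widehat{\varphi_i} = 1$ on $\xi + (A^*)^i \Ball(0,2\eps)$ for all $i \in \N$ and $\xi \in \partial E_i^A$.
\end{enumerate}
In particular, $(\varphi,\Phi)$ is an $A$-analyzing pair, and from now on \eqref{eq:norm} refers to this pair. By (p1), wherever one $\widehat{\varphi_i}$ equals $1$, all the others vanish.

The same construction for $B$ gives functions $\psi_j$, $j \in \N_0$, which we use for $\TL(B)$. We fix one $\eps$ for which (p3) holds for both matrices.

\section{Band-limited functions and Triebel-Lizorkin spaces}\label{sec:spaces}

\subsection{Nikolskii's inequality}
The following lemma is classical, cf.\ \cite[Chapter 1]{Tr}. We include its short proof.

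\begin{lemma}\label{lem:nik}
Let $0<r\le 1$.
\begin{enumerate}
 \item[(i)] If $h \in \Sw(\R^d)$ and $\supp \widehat h$ lies in a bounded open set $V$, then
 \[
  \|h\|_{L^1}^r \le \meas(V)^{1-r} \, \|h\|_{L^r}^r .
 \]
 \item[(ii)] If $u \in \Sw'(\R^d)$ and $v \in \Sw(\R^d)$ have Fourier transforms supported in $E_i^A$, then
 \[
  |u*v|^r \lesssim a^{i(1-r)} \, \big( |u|^r * |v|^r \big) \quad \text{pointwise.}
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|h\|_{L^\infty} \le \|\widehat h\|_{L^1} \le \meas(V) \|h\|_{L^1}$. Thus
\[
 \|h\|_{L^1} \le \|h\|_{L^\infty}^{1-r} \|h\|_{L^r}^r \le \meas(V)^{1-r} \|h\|_{L^1}^{1-r} \|h\|_{L^r}^r ,
\]
and we may cancel $\|h\|_{L^1}^{1-r}$ unless $h=0$.

(ii) Since $\widehat u$ has compact support, $u$ is smooth and all its derivatives grow at most polynomially. For fixed $x$, the product $h := u(x-\cdot)\,v$ is therefore a Schwartz function, and $\supp \widehat h \subseteq E_i^A - E_i^A = 2E_i^A$. As $|(u*v)(x)| \le \|h\|_{L^1}$, part (i) gives the claim.
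\end{proof}

\subsection{Equality of spaces}
As in \cite{VV}, the closed graph theorem turns an equality of sets into an estimate. The proof, including the completeness it requires, is in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:closed}
If $\TL(A)=\TL(B)$ as sets, then $\|\cdot\|_{\TL(A)} \asymp \|\cdot\|_{\TL(B)}$.
\end{lemma}

\section{Sufficiency of coarse equivalence}\label{sec:sufficient}

\subsection{A pointwise estimate}
Let $Mh(x)$ be the supremum of the averages of $|h|$ over all $\rho_A$-balls containing $x$. The set $A^k \Ball(0,1)$ lies in a $\rho_A$-ball of measure $\lesssim a^k$, so
\begin{equation}\label{eq:average}
 a^{-k} \, \mathbf{1}_{A^k\Ball(0,1)} * |h| \lesssim Mh, \qquad k \in \Z .
\end{equation}
The Fefferman-Stein inequality \cite[Theorem 2.5]{BH} states that
\begin{equation}\label{eq:FS}
 \|(Mh_j)_j\|_{L^s(\ell^t)} \lesssim \|(h_j)_j\|_{L^s(\ell^t)}, \qquad 1<s<\infty, \quad 1<t\le\infty .
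\end{equation}

\begin{lemma}\label{lem:pointwise}
Fix $0<r\le 1$ and $N \in \N$. For all $i \in \N_0$ and all $u \in \Sw'(\R^d)$ with $\supp \widehat u \subseteq E_{i+N}^A$, we have $|u*\varphi_i|^r \lesssim M(|u|^r)$.
\end{lemma}

\begin{proof}
If $k \in \N_0$ is minimal with $y \in A^k\Ball(0,1)$, then $1+|y| \gtrsim \lambda^k$. The rapid decay of $\varphi$ and $\Phi$ thus gives $|\varphi|^r + |\Phi|^r \lesssim \sum_{k \ge 0} a^{-2k} \mathbf{1}_{A^k\Ball(0,1)}$. After dilation, this becomes
\[
 a^{i(1-r)} |\varphi_i|^r \lesssim \sum_{k \ge 0} a^{-k} \cdot a^{i-k} \, \mathbf{1}_{A^{k-i}\Ball(0,1)} .
\]
Insert this into Lemma \ref{lem:nik}(ii), applied with $E_{i+N}^A$, and use \eqref{eq:average} on each term.
\end{proof}

\subsection{Comparison of the quasi-norms}

\begin{proposition}\label{prop:sufficient}
If $A^*$ and $B^*$ are coarsely equivalent, then the spaces $\TL(A)$ and $\TL(B)$ coincide for every $(\alpha,p,q) \in \R \times (0,\infty) \times (0,\infty]$.
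\end{proposition}

\begin{proof}
Let $J_i$ be the set of $j \in \N_0$ for which $\supp \widehat{\psi_j}$ meets $\supp \widehat{\varphi_i}$. Evaluating $w_A \asymp w_B$ at a common point and using (p2), we get
\[
 a^i \asymp b^j \quad \text{for } j \in J_i .
\]
Hence each $J_i$ has boundedly many elements, and each $j$ belongs to boundedly many $J_i$. Also, if $j \in J_i$, then $w_A \asymp w_B \lesssim b^j \asymp a^i$ on $\supp \widehat{\psi_j}$. So $\supp \widehat{\psi_j} \subseteq E_{i+N}^A$ for some $N \in \N$ independent of $i$ and $j$.

Let $f \in \Sw'(\R^d)$, fix $0<r<\min\{1,p,q\}$, and put $h_j := (b^{\alpha j} |f*\psi_j|)^r$. By (p1) we have $f*\varphi_i = \sum_{j \in J_i} (f*\psi_j)*\varphi_i$, so Lemma \ref{lem:pointwise} yields
\[
 a^{\alpha i} |f*\varphi_i| \lesssim \sum_{j \in J_i} (Mh_j)^{1/r} .
\]
The two cardinality bounds and \eqref{eq:FS} now give
\[
 \|f\|_{\TL(A)}
 \lesssim \|(Mh_j)_j\|_{L^{p/r}(\ell^{q/r})}^{1/r}
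 \lesssim \|(h_j)_j\|_{L^{p/r}(\ell^{q/r})}^{1/r}
 = \|f\|_{\TL(B)} .
\]
Interchanging $A$ and $B$ gives the opposite estimate.
\end{proof}

\section{Necessity of coarse equivalence}\label{sec:necessary}

The converse takes the following form.

\begin{theorem}\label{thm:necessary}
Let $(\alpha,p,q) \in \R \times (0,\infty) \times (0,\infty]$. If $\TL(A)=\TL(B)$ although $A^*$ and $B^*$ are not coarsely equivalent, then $\alpha=0$, $q=2$ and $p>1$.
\end{theorem}

\subsection{An ellipsoid crossing many scales}

\begin{lemma}\label{lem:crossing}
Suppose that $w_B/w_A$ is unbounded, and let $K \in \N$. Then there are $i \in \N_0$, $j \in \N$ and $\xi_0 \in \partial E_j^B$ such that the ellipsoid
\[
 U := \xi_0 + (B^*)^j \Ball(0,\eps)
\]
meets each of the boundaries $\partial E_{i+1}^A, \dots, \partial E_{i+K}^A$.
\end{lemma}

\begin{proof}
Choose $\xi \in \R^d$ with $w_A(\xi)=a^i$ and $w_B(\xi)=b^{j+1}$, where $b^j/a^i$ is so large that $j \ge 1$ and
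\begin{equation}\label{eq:volume}
 b^j \, \meas(\Ball(0,\eps)) > a^{i+K} \, \meas(E_0^A).
\end{equation}
Then $\xi \in E_i^A \setminus E_j^B$. The segment from $0$ to $\xi$ stays in $E_i^A$ and leaves $E_j^B$, so it contains a point $\xi_0 \in E_i^A \cap \partial E_j^B$.

Define $U$ with this $\xi_0$, and let $1 \le k \le K$. The set $U$ contains the point $\xi_0$ of $E_{i+k}^A$. It is not contained in $E_{i+k}^A$, because its volume is larger by \eqref{eq:volume}. Being connected, $U$ meets $\partial E_{i+k}^A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:necessary}}
By \eqref{eq:coarse} and symmetry, we may assume that $w_B/w_A$ is unbounded. Let $K \in \N$ be arbitrary. Take $i,j,\xi_0,U$ from Lemma \ref{lem:crossing}, and choose points
\[
 \xi_k \in U \cap \partial E_{i+k}^A, \qquad k=1,\dots,K .
\]
By (p3), $\widehat{\psi_j}=1$ on the doubled ellipsoid $V := \xi_0 + (B^*)^j\Ball(0,2\eps)$. If $\widehat f \in C_c^\infty(V)$, it follows that $f*\psi_j=f$ and $f*\psi_l=0$ for $l \ne j$, so that $\|f\|_{\TL(B)} = b^{\alpha j}\|f\|_{L^p}$. Lemma \ref{lem:closed} therefore gives
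\begin{equation}\label{eq:key}
 \|f\|_{\TL(A)} \asymp b^{\alpha j} \|f\|_{L^p} \qquad \text{whenever } \widehat f \in C_c^\infty(V),
\end{equation}
with constants independent of $K$.

Again by (p3), there is $\delta>0$ such that, for $k=1,\dots,K$, the ball $\Ball(\xi_k,\delta)$ lies in $U$ and $\widehat{\varphi_{i+k}}=1$ on it. Take $\chi \ne 0$ with $\widehat\chi \in C_c^\infty(\Ball(0,\delta))$, and put
\[
 f_c := \chi \sum_{k=1}^K c_k e_{\xi_k}, \qquad c \in \CC^K .
\]
Then \eqref{eq:key} applies to $f_c$. Furthermore, $f_c * \varphi_{i+k} = c_k e_{\xi_k}\chi$ for $k=1,\dots,K$, and all other $f_c*\varphi_l$ vanish. Hence
\begin{equation}\label{eq:exact}
 \|f_c\|_{\TL(A)} = \big\| (a^{\alpha(i+k)} c_k)_{k=1}^K \big\|_{\ell^q} \, \|\chi\|_{L^p} .
\end{equation}

\medskip\noindent
\textbf{Step 1.} \emph{(One small bump: $\alpha=0$.)}
Let $c$ be the first and then the last standard basis vector. By \eqref{eq:key} and \eqref{eq:exact},
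\[
 a^{\alpha(i+1)} \asymp b^{\alpha j} \asymp a^{\alpha(i+K)} .
\]
Thus $a^{\alpha(K-1)} \asymp 1$ for all $K$, which forces $\alpha=0$.

\medskip\noindent
\textbf{Step 2.} \emph{(Many small bumps: $q=2$.)}
Since $\alpha=0$, the same two formulas give
\[
 K^{p/q}\|\chi\|_{L^p}^p \asymp \|f_c\|_{L^p}^p, \qquad c \in \{\pm1\}^K,
\]
where $p/\infty=0$. Khintchine's inequality \cite[Proposition 4.5]{Wo} says that the average of $|\sum_k c_k z_k|^p$ over $c \in \{\pm1\}^K$ is comparable to $(\sum_k |z_k|^2)^{p/2}$, uniformly in $K$ and $z \in \CC^K$. Taking $z_k = \chi(x)e_{\xi_k}(x)$ and integrating in $x$, we see that the average of $\|f_c\|_{L^p}^p$ is comparable to $K^{p/2}\|\chi\|_{L^p}^p$. Thus $K^{p/q} \asymp K^{p/2}$ for all $K$, which forces $q=2$.

\medskip\noindent
\textbf{Step 3.} \emph{(One large bump: $p>1$.)}
Suppose that $p \le 1$. Fix $\theta$, independently of $K$, with $\widehat\theta \in C_c^\infty(\Ball(0,2\eps))$ and $\widehat\theta=1$ on $\Ball(0,\eps)$. Let
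\[
 f := b^j \, e_{\xi_0} \, \theta(B^j \,\cdot).
\]
Then $\widehat f \in C_c^\infty(V)$, $\widehat f=1$ on $U$, and $\|f\|_{L^p}^p \asymp b^{j(p-1)} \asymp \meas(V)^{p-1}$.

For $k=1,\dots,K$, the function $g_k := f*\varphi_{i+k}$ satisfies $\supp \widehat{g_k} \subseteq V$ and $\widehat{g_k}(\xi_k)=1$. In particular, $\|g_k\|_{L^1} \ge 1$, so Lemma \ref{lem:nik}(i) gives
\[
 \|g_k\|_{L^p}^p \ge \meas(V)^{p-1} \asymp \|f\|_{L^p}^p .
\]
Using $\alpha=0$, $q=2$ and H\"older's inequality for a sum of $K$ terms, we obtain
\[
 \|f\|_{\mathbf{F}^0_{p,2}(A)}^p
 \ge \int_{\R^d} \Big( \sum_{k=1}^K |g_k|^2 \Big)^{p/2} dx
 \ge K^{p/2-1} \sum_{k=1}^K \|g_k\|_{L^p}^p
 \gtrsim K^{p/2} \|f\|_{L^p}^p .
\]
For large $K$, this contradicts \eqref{eq:key}. Hence $p>1$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The implication (iii)$\Rightarrow$(ii) is Proposition \ref{prop:sufficient}, the implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is Theorem \ref{thm:necessary}. \qed

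\appendix

\section{Completeness and the closed graph argument}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
We first show that for each $g \in \Sw(\R^d)$ there is $C_g<\infty$ with
\begin{equation}\label{eq:embedding}
 |(f*g)(0)| \le C_g \|f\|_{\TL(A)}, \qquad f \in \TL(A).
\end{equation}
Put $g_l := g*\varphi_l$. Each derivative of $\widehat{\varphi_l}$ is bounded uniformly in $l$, and for $l \ge 1$ the function $\widehat{\varphi_l}$ vanishes on $E_{l-1}^A \supseteq \Ball(0,c\lambda^{l-1})$. So every Schwartz seminorm of $\widehat{g_l}$, and hence of $g_l$, decays faster than any power of $a^{-l}$. In particular, $g=\sum_l g_l$ in $\Sw(\R^d)$, and (p1) and (p2) give
\[
 (f*g)(0) = \sum_{l \in \N_0} \ \sum_{i \in \N_0, \, |i-l| \le 1} \big( (f*\varphi_i)*g_l \big)(0).
\]
Let $r := \min\{1,p\}$ and define $s \in (1,\infty]$ by $1/r=1/p+1/s$. By Lemma \ref{lem:nik}(ii), applied with $E_{l+2}^A$, and H\"older's inequality, the modulus of each term is
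\[
 \lesssim a^{l(1/r-1)} \|f*\varphi_i\|_{L^p} \|g_l\|_{L^s}
 \lesssim a^{l(1/r-1-\alpha)} \|g_l\|_{L^s} \|f\|_{\TL(A)} .
\]
These bounds are summable, which proves \eqref{eq:embedding}.

Now let $(f_n)_n$ be a Cauchy sequence in $\TL(A)$. By \eqref{eq:embedding} and the Banach-Steinhaus theorem, it converges weak-$*$ to some $f \in \Sw'(\R^d)$. Then $f_n*\varphi_i \to f*\varphi_i$ pointwise for every $i$, so Fatou's lemma gives
\[
 \|f-f_n\|_{\TL(A)} \le \liminf_{m \to \infty} \|f_m-f_n\|_{\TL(A)} .
\]
Hence $f \in \TL(A)$ and $f_n \to f$ in $\TL(A)$. With $t := \min\{1,p,q\}$, the $t$-th power of the quasi-norm is subadditive, and so it defines a complete translation-invariant metric on $\TL(A)$.

The same holds for $B$. By \eqref{eq:embedding}, convergence in either space implies weak-$*$ convergence in $\Sw'(\R^d)$. If the two spaces coincide as sets, the identity map between them therefore has closed graph. The closed graph theorem for topological vector spaces with complete invariant metrics \cite[Theorem 2.15]{Ru} shows that it is continuous in both directions, which is the claim.
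\end{proof}

\end{document}
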